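# A short proof of smooth perfectness for Hamiltonian diffeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Edtmair's smooth perfectness theorem that treats closed manifolds, open manifolds and manifolds with boundary at the same time. It uses the Nash–Moser theorem once, with an explicit solution of the linearised equation. It also shows that $(2n+1)^2(8n+3)$ commutators suffice in dimension $2n$, and that one entry of each can be a fixed autonomous map.

## 1. Introduction

Let $(M^{2n},\omega)$ be a connected symplectic manifold, possibly non-compact and possibly with boundary. Let $\mathcal F(M)$ be the space of compactly supported smooth functions that vanish on $\partial M$. A *Hamiltonian* is a compactly supported smooth family $H=(H_\tau)_{\tau\in[0,1]}$ in $\mathcal F(M)$. We write $\iota_{X_H}\omega=dH$, denote the flow by $\phi_H^\tau$, and put
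$$\phi_H=\phi_H^1,\qquad I(H)=\int_0^1\!\!\int_M H_\tau\,\omega^n\,d\tau,\qquad [u,g]=ugu^{-1}g^{-1}.$$
The maps $\phi_H$ form the group $\operatorname{Ham}_c(M)$. Those with $I(H)=0$ form $\operatorname{Ham}_c^0(M)$. This is all of $\operatorname{Ham}(M)$ if $M$ is closed, and the kernel of the Calabi homomorphism otherwise.

We use the topologies and the notion of smoothness of [E].

- $\mathcal F(M)$ and $\operatorname{Diff}_c(M)$ carry the direct limit of the $C^\infty$ topologies over compact supports.
- An isotopy is *short* if it stays near its starting point in $\operatorname{Diff}_c(M)$. Two elements of $\operatorname{Ham}_c(M)$ are close if a short Hamiltonian isotopy joins them. For closed $M$ this is the $C^\infty$ topology, by Ono's theorem [O].
- In $\operatorname{Ham}_c^0(M)$ the short isotopy must also have $I=0$. For non-closed $M$, the value of $I$ on a short isotopy is the Calabi invariant and depends only on the endpoints.
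- A map is *smooth* if it preserves smooth finite-parameter families with locally uniformly compact supports.

**Theorem.** *Let $m=(2n+1)^2(8n+3)$, and let $\mathcal U$ be an open neighbourhood of the identity in $\operatorname{Ham}_c^0(M)$. There exist*

- *time-one maps $g_1,\dots,g_m$ of complete Hamiltonian flows of smooth functions on $M$ that vanish on $\partial M$,*
- *an open neighbourhood $\mathcal N$ of the identity in $\operatorname{Ham}_c^0(M)$, and*
- *smooth maps $u_1,\dots,u_m:\mathcal N\to\operatorname{Ham}_c^0(M)$ with $u_j(\mathrm{id})=\mathrm{id}$,*

*such that*
$$\varphi=[u_1(\varphi),g_1]\cdots[u_m(\varphi),g_m]\qquad\text{for all }\varphi\in\mathcal N .$$
*Each $g_j$ is a $C^\infty_{\rm loc}$ limit of elements of $\mathcal U$, and lies in $\mathcal U$ if $M$ is compact.*

### Previous results

Banyaga [B], building on Herman [He] and Thurston [T], proved that $\operatorname{Ham}_c^0(M)$ is perfect when $\partial M=\emptyset$. Smooth perfectness of full diffeomorphism groups is due to Haller and Teichmann [HT] and to Haller, Rybicki and Teichmann [HRT].

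The Hamiltonian case is due to Edtmair [E, Theorems 1.1, 1.5, 1.7]. His general statement gives a smooth local right inverse of $(u_j,v_j)_j\mapsto\prod_j[\varphi_ju_j,\psi_jv_j]$, with an unspecified number of factors depending on $n$. It follows from the theorem above by taking $\varphi_j=v_j=\mathrm{id}$ and $\psi_j=g_j$. For his statement on closed manifolds, take the right inverse $\varphi\mapsto(u_j(\varphi),g_j)_j$ on each component.

Edtmair's proof is the only one I know of. It starts from the Herman–Sergeraert theorem on the torus. It passes to balls using cocycles on triangulated surfaces, fragmentation of 2-simplices and specially constructed covers. The boundary case then needs a separate Nash–Moser argument, whose linearised equation is solved through tame estimates for a Neumann series.

### What is new

The main contribution is the proof, which uses none of the steps just listed. The explicit $m$ and the fixed autonomous entries $g_j$ are by-products.

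The idea is as follows. If a divergence-free field $\xi$ generates a circle action, then every derivative $\xi f$ is a coboundary for a Diophantine element of that action. If such fields $\xi_j$ span the tangent spaces, then every function of integral zero has the form
$$\operatorname{div}\Big(\sum f_j\xi_j\Big)=\sum\xi_jf_j .$$
Spanning is an open condition, so this solves the linearised commutator equation on a whole neighbourhood, as Nash–Moser requires. A boundary only introduces a weight.

Section 3 carries this out on a cylinder. Section 4 passes to a box by one group identity, and Section 5 passes to $M$.

Several ingredients are borrowed. Commutators with Diophantine rotations come from Herman, and Edtmair uses two conjugate rotations near the boundary. Section 4 adapts Mather's rolling-up construction [M]. Section 5 uses the classical fragmentation of Hamiltonians [B], coloured covers as in [HRT, E], and transport of Calabi invariants along a graph as in [E]. No lemma of [E] is assumed.

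## 2. Two standard tools

The first tool is the Nash–Moser theorem [Ha, Theorem III.1.1.3].

**Nash–Moser theorem.** *Let $P$ be a smooth tame map from a neighbourhood of $0$ in a tame Fréchet space to a tame Fréchet space, with $P(0)=0$. If $DP$ has a smooth tame family of right inverses, then $P$ has a smooth tame right inverse near $0$ that sends $0$ to $0$.*

We also use the basic tame calculus of [Ha, Part II]. For a closed manifold $T$, the space $C^\infty(T)$ and its tame direct summands are tame. Nonlinear differential operators, composition of maps and inversion of diffeomorphisms are smooth tame, and so are composites of smooth tame maps.

The second tool is Weinstein's chart by generating functions [W]. Say that a path $\varphi_\tau$ is *generated* by $H$ if $\dot\varphi_\tau=X_{H_\tau}\circ\varphi_\tau$. If $\varphi$ and $\psi$ are generated by $H$ and $G$, then
$$\varphi\psi\ \text{ is generated by }\ H+G\circ\varphi^{-1},\qquad \varphi^{-1}\ \text{ is generated by }\ -H\circ\varphi. \tag{1}$$

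**Lemma 1.** *There is a homeomorphism $\Gamma$, smooth in both directions, from a neighbourhood of $0$ in $\mathcal F(M)$ (modulo constants if $M$ is closed) onto a neighbourhood of the identity in $\operatorname{Ham}_c(M)$. It has the form $\Gamma(W)=W_+\circ W_-^{-1}$, for diffeomorphisms $W_\pm$ of $M$, and satisfies:*

(a) *The path $\Gamma(W_\tau)$ is generated by $\dot W_\tau\circ(W_\tau)_+^{-1}$.*

(b) *The fixed points of $\Gamma(W)$ are the zeros of $dW$, and $W_\pm$ fix them.*

(c) *On $\mathbb R^{2n}$, a half-space, or a quotient of either by a translation, one can take $W_\pm=\mathrm{id}\pm\frac12X_W$.*

By (a) and (b), a path $W_\tau$ starting at $0$ is supported in a given closed set exactly when its Hamiltonian is.

*Proof.* We recall the construction in order to check it at $\Sigma=\partial M$. Enlarge $M$ by an open collar to a symplectic manifold $\hat M$. Choose a connection that preserves the line field $\ker(\omega|_\Sigma)$ along $\Sigma$. Put $e_\pm(\iota_v\omega)=\exp_x(\pm v/2)$ for small $v\in T_x\hat M$. Then $e=(e_-,e_+)$ identifies a neighbourhood of the zero section of $T^*\hat M$ with a neighbourhood of the diagonal.

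Let $\lambda$ be the tautological form and $N$ the conormal bundle of $\Sigma$. The forms $e_+^*\omega-e_-^*\omega$ and $d\lambda$ agree at points of the zero section. Both pull back to zero on $N$, since $e$ sends $N$ to pairs of points on a common characteristic. The radial primitive of their difference therefore pulls back to zero on $N$, so Moser's vector field is tangent to the Lagrangian $N$. After composing $e$ with Moser's flow we have
$$e_+^*\omega-e_-^*\omega=d\lambda,\qquad e_\pm(N)\subset\Sigma .$$
In case (c) this already holds for the flat connection.

For a small 1-form $\sigma$, put $\sigma_\pm=e_\pm\circ\sigma$ and $\varphi=\sigma_+\sigma_-^{-1}$. Then $\varphi$ is symplectic exactly when $\sigma$ is closed. For a path of closed forms let $v=\dot\varphi\circ\varphi^{-1}$. Differentiating $\varphi\sigma_-=\sigma_+$ gives
$$\sigma_+^*(\iota_v\omega)=\omega(\dot\sigma_+,D\sigma_+\,\cdot)-\omega(\dot\sigma_-,D\sigma_-\,\cdot)=\dot\sigma. \tag{2}$$
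If $\sigma=dW$ with $W\in\mathcal F(M)$, then $\sigma(\Sigma)\subset N$, so $W_\pm:=\sigma_\pm$ are diffeomorphisms of $M$. Now (a) is (2), and (b) holds because $e(0_x)=(x,x)$.

Conversely, consider a short isotopy $\phi_H^\tau$, and extend $H$ to $\hat M$. Its graph moves by the flow of $H\circ e_+$. This function vanishes on the Lagrangian $N$, so the boundary of the graph stays in $N$. The graph is thus given by a closed form $\sigma_\tau$ on $M$. By (2), $\sigma_1=dW$ with $W=\int_0^1H_\tau\circ(\sigma_\tau)_+\,d\tau\in\mathcal F(M)$.

Finally, $W$ is recovered from $dW$ smoothly and continuously by integration. Supports are controlled: if $dW$ is supported in a compact set $C$, then $W$ is supported in the union of $C$ with the relatively compact components of $M\setminus C$, and this union is compact. ∎

## 3. The cylinder

Use coordinates $(t,y_1,\dots,y_{2n-1})$, write $s=y_1$, and let $\omega=dt\wedge ds+dy_2\wedge dy_3+\cdots$. Thus $X_s=\partial_t$. Let $\mathbb X$ be either $\mathbb R^{2n}$ or the half-space $\{s\ge0\}$. In Sections 3 and 4 we normalise the volume to be Lebesgue measure.

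Let $a$ be the translation by $\varepsilon>0$ in $t$, and put
$$D=\prod_{i=1}^{2n-1}[0,\ell_i],\qquad Z=(\mathbb R/\varepsilon\mathbb Z)\times D\subset\mathbb X/a,\qquad E=\{f\in\mathcal F(\mathbb X/a):\operatorname{supp}f\subset Z\}.$$
So $E$ consists of the smooth functions on $Z$ that vanish to infinite order on every face, except that in the half-space case they need only vanish on the face $s=0$. We grade $E$ by the $C^r$ norms.

**Tameness.** Place $Z$ in a torus $T$ by enlarging each $[0,\ell_i]$ to a circle. Seeley's operator [S] extends smooth functions from a closed arc to the circle. It acts in one variable and is bounded in every $C^r$ norm. Let $\Pi_if$ be $f$ minus the extension of its restriction to $\{y_i\notin(0,\ell_i)\}$. The $\Pi_i$ commute, and their product is a tame projection onto the functions supported in $Z$. So $E$ is tame if $\mathbb X=\mathbb R^{2n}$.

In the half-space case, $E$ is a tame direct summand of the space just treated, with first side $[-\ell_1,\ell_1]$. The inclusion is Seeley extension across $s=0$. The projection restricts to $s\ge0$ and subtracts $f|_{s=0}$ times a cutoff in $s$.

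Seeley's operator also extends small displacement fields from $Z$ to $T$. Hence composition and inversion of diffeomorphisms of $Z$, near given ones, are smooth tame operations.

**The weight.** Let $\rho(y)$ be $\prod_iy_i(\ell_i-y_i)$ times a compactly supported cutoff equal to $1$ near $D$. Division by $\rho$ is a tame linear operation on functions on $Z$ that vanish on $\partial Z$. To see this, apply $f(x)/x=\int_0^1f'(\theta x)\,d\theta$ once for each face.

Call a diffeomorphism *admissible* if it is a composite of $t$-translations and of maps $\phi_H$ with $H$ vanishing on $\partial Z$. Admissible maps preserve $Z$, each of its faces, and hence $E$. They also preserve $s|_{\partial Z}$, because $ds(X_H)=-\partial_tH$.

Let $\alpha$ be $\sqrt2$ divided by any positive integer, and let $R$ be the translation by $\alpha\varepsilon$ in $t$.

**Lemma 2.**

(a) *There is a tame linear map $S:E\to E$ with $Sf-(Sf)\circ R^{-1}=\partial_tf$.*

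(b) *There are $\beta\in E$ with $\int\beta=1$ and a tame linear map $f\mapsto Y_f$, from $E$ to vector fields with components in $E$, such that $f=(\int f)\beta+\operatorname{div}(\rho Y_f)$.*

(c) *There are admissible maps $h_0,\dots,h_{4n}$, independent of $\alpha$, with the following property. If each $w_j$ is admissible and close to $h_j$, then the 1-jets of the functions*
$$\kappa_j=\frac{s\circ w_j^{-1}-s\circ w_0^{-1}}{\rho},\qquad 1\le j\le4n,$$
*span $\mathbb R\oplus T_x^*Z$ at every $x\in Z$.*

*Proof.* (a) Expand $f$ in a Fourier series in $t$. Discard the constant term, and multiply the $k$-th coefficient by
$$\frac{2\pi ik/\varepsilon}{1-e^{-2\pi ik\alpha}}.$$
This multiplier is $O(k^2)$, since $\alpha$ is a quadratic irrational. Hence $\|Sf\|_r\le C_r\|f\|_{r+4}$. The conditions on the faces are preserved because $S$ acts only in $t$.

(b) Order the coordinates as $x_1=s,x_2,\dots,x_{2n}$. Choose $b_i(x_i)$ of integral $1$, supported in the interior of the $i$-th factor of $Z$. Put $\beta=\prod b_i$ and
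$$f^{(0)}=f,\qquad f^{(i)}=b_i\int f^{(i-1)}dx_i,\qquad F_i=\int_0^{x_i}\big(f^{(i-1)}-f^{(i)}\big)\,dx_i .$$
The last integrand has total integral zero in $x_i$. So $F_i$ is well defined on $Z$ and vanishes to infinite order on every face, with one exception. In the half-space case, $F_1$ is only known to vanish to second order at $s=0$. In all cases $F_i/\rho\in E$. Since $\sum\partial_iF_i=f-(\int f)\beta$, we can take $Y_f=\sum(F_i/\rho)\,\partial_i$.

(c) Let $k_1,\dots,k_{4n}$ be the products of one of $1,y_1,\dots,y_{2n-1}$ with one of $\cos(2\pi t/\varepsilon)$, $\sin(2\pi t/\varepsilon)$. Fix a point $(t^0,y^0)$ and put $\theta=2\pi(t-t^0)/\varepsilon$. The span of the $\partial_tk_j$ contains $\cos\theta$, $\sin\theta$ and all $(y_i-y_i^0)\cos\theta$. The 1-jets of these functions at $(t^0,y^0)$ form a basis.

Put $h_0=\mathrm{id}$ and $h_j=\phi^\delta_{\rho k_j}$. As $\delta\to0$,
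$$\frac{s\circ h_j^{-1}-s}{\delta\rho}\longrightarrow\partial_tk_j\quad\text{in }C^\infty(Z).$$
Spanning is an open condition, $Z$ is compact, and division by $\rho$ is continuous. So any small $\delta>0$ works. ∎

Put $r_j=h_jRh_j^{-1}$. This is the time-one map of the function $\alpha\varepsilon\,s\circ h_j^{-1}$.

**Proposition 3.** *For every sufficiently small Hamiltonian $G$ with $G_\tau\in E$ and $I(G)=0$,*
$$\phi_G=\prod_{j=0}^{4n}[\Gamma(W_j),r_j],$$
*where the $W_j\in E$ depend smoothly and continuously on $G$ and vanish for $G=0$. The same identity holds for the natural lifts to $\mathbb X$.*

*Proof.* For $(c,W_0,\dots,W_{4n})$ near $0$ in $\mathbb R\times E^{4n+1}$, put $u_j=\Gamma(W_j)$ and
$$\Phi=\phi_\beta^c\prod_{j=0}^{4n}[u_j,r_j],\qquad p_j=\phi_\beta^c\prod_{i<j}[u_i,r_i],\qquad w_j=p_ju_jh_j .$$
The $w_j$ are admissible and close to the $h_j$.

Scaling $(c,W)$ to zero joins $\Phi$ to the identity by a short isotopy with Hamiltonian in $E$. So $\Gamma^{-1}\Phi$ takes values in $E$. It is a smooth tame map, because a function $W$ is recovered from $\varphi=\Gamma(W)$ by the formula $X_W=(\varphi-\mathrm{id})\circ\big(\frac{\mathrm{id}+\varphi}2\big)^{-1}$ and an integration in $s$.

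We describe variations by the functions that generate them. By Lemma 1(a), this changes the derivative only by smooth tame families of automorphisms of $E$.

*The derivative.* Suppose that the variation of $u_j$ is generated by $H_j\in E$. By (1), that of $[u_j,r_j]$ is generated by $H_j-H_j\circ u_jr_j^{-1}u_j^{-1}$. Put $G_j=H_j\circ u_jh_j$. By (1) again, the variation of $\Phi$ is generated by
$$\dot c\,\beta+\sum_{j=0}^{4n}\big(G_j-G_j\circ R^{-1}\big)\circ w_j^{-1}. \tag{3}$$
We must make (3) equal to a given $f\in E$.

*A right inverse.* The fields $\xi_j=(w_j)_*\partial_t=X_{s\circ w_j^{-1}}$ are divergence-free, and
$$\xi_j-\xi_0=X_{\rho\kappa_j}=\kappa_jX_\rho+\rho X_{\kappa_j}\qquad(j\geq1).$$
Let $A(x)$ be the $(2n+1)\times4n$ matrix with columns $(\kappa_j(x),X_{\kappa_j}(x))$. It is surjective by Lemma 2(c). Define
$$(f_1,\dots,f_{4n})^{\mathsf T}=A^{\mathsf T}(AA^{\mathsf T})^{-1}\binom{0}{Y_f},\qquad f_0=-\sum_{j\ge1}f_j .$$
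These functions lie in $E$, since $E$ is a $C^\infty(Z)$-module. They satisfy $\sum_{j\ge1}f_j\kappa_j=0$ and $\sum_{j\ge1}f_jX_{\kappa_j}=Y_f$. Hence $\sum_{j\ge0}f_j\xi_j=\rho Y_f$. Now take
$$\dot c=\int f,\qquad G_j=S(f_j\circ w_j).$$
By Lemma 2(a) and (b), expression (3) becomes
$$\dot c\,\beta+\sum_j\xi_jf_j=\dot c\,\beta+\operatorname{div}(\rho Y_f)=f .$$
This right inverse is built from finitely many tame linear maps, pointwise operations, compositions and inversions. It is therefore smooth tame in $(c,W,f)$.

*Conclusion.* Nash–Moser gives a smooth local right inverse of $\Phi$ that sends the identity to $0$. Apply it to $\phi_G^\tau$ to obtain a path $(c(\tau),W(\tau))$ starting at $0$. Integrating (3) over $Z$ gives $\dot c=\int G_\tau$. So $c(1)=I(G)=0$, as required. The identity lifts to $\mathbb X$ by continuity in $\tau$. ∎

## 4. From the cylinder to a box

A *box* is a product of nondegenerate compact intervals.

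**Proposition 4.** *Let $Q\subset\mathbb X$ be a box and $V$ a relatively compact open neighbourhood of $Q$ in $\mathbb X$. There are arbitrarily $C^\infty$-small functions $K_1,\dots,K_{8n+3}\in\mathcal F(V)$ of integral zero with the following property. For every sufficiently small Hamiltonian $H$ supported in $Q$ with $I(H)=0$,*
$$\phi_H=\prod_{j=1}^{8n+3}[u_j(H),\phi_{K_j}],$$
*where $u_j(H)\in\operatorname{Ham}_c^0(V)$ depends smoothly on $H$ and $u_j(0)=\mathrm{id}$.*

*Proof.* If $Q$ misses $\partial\mathbb X$, shrink $V$ and take $\mathbb X=\mathbb R^{2n}$. A dilation multiplies $\omega$ by a constant, which only rescales Hamiltonians. So after a translation and a large dilation we may assume that
$$Q=[-L,0]\times D,\qquad V\supset Q':=[-L-1,11]\times D .$$
We make our choices in this order: a small $\varepsilon\le1/10$, the maps $h_j$, a small $\alpha$, and finally a neighbourhood of $0$ for $H$. We work on $\mathbb X$, where the $r_j$ commute with $a$. Write ${}^g\psi=g\psi g^{-1}$.

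*Step 1: make the map periodic on a slab.* Let $\varphi_\tau=\phi_H^\tau$. Fix an integer $N$ with $N\varepsilon\ge L+10$, and put
$$\psi_\tau=\varphi_\tau\cdot{}^a\varphi_\tau\cdots{}^{a^{N-1}}\varphi_\tau .$$
Then $\psi_\tau\cdot{}^{a^N}\varphi_\tau=\varphi_\tau\cdot{}^a\psi_\tau$, and ${}^{a^N}\varphi_\tau$ is supported in $\{t\ge10\}$. Let $G$ be the Hamiltonian of $\psi_\tau$. By (1), for small $H$,
$$\psi_\tau=\varphi_\tau\cdot{}^a\psi_\tau,\qquad G_\tau=H_\tau+G_\tau\circ a^{-1}\varphi_\tau^{-1}\qquad\text{on }\{t\le9\}. \tag{4}$$
On $\{0\le t\le9\}$ the second identity reads $G=G\circ a^{-1}$. So $G$ agrees on $\{-\varepsilon\le t\le9\}$ with a periodic Hamiltonian $\bar G$, and $\bar G_\tau\in E$.

Integrating the same identity over the $\varphi_\tau$-invariant set $\{t\le0\}$ gives
$$\int_Z\bar G_\tau=\int_{\{-\varepsilon\le t\le0\}}G_\tau=\int H_\tau .$$
Thus $I(\bar G)=0$. Write $\varphi=\varphi_1$ and $\psi=\psi_1$. Proposition 3 provides periodic functions $W_j$ with
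$$\psi=\prod_{j=0}^{4n}[\Gamma(W_j),r_j]\qquad\text{on }\{1\le t\le8\}.$$

*Step 2: cut off in two ways.* Let $\chi(t)$ be a cutoff supported in $[1,9]$ and equal to $1$ on $[2,8]$. Let $\tilde\chi(t)$ equal $\chi(t-\varepsilon)$ for $t\le5$ and $\chi(t)$ for $t\ge5$. Put
$$P=\prod_{j=0}^{4n}[\Gamma(\chi W_j),r_j],\qquad\tilde P=\prod_{j=0}^{4n}[\Gamma(\tilde\chi W_j),r_j].$$
We may assume that each $r_j$, $\Gamma(W_j)$, $\Gamma(\chi W_j)$ and $\Gamma(\tilde\chi W_j)$ moves points by less than $1/(100n)$. By Lemma 1(c), $\Gamma$ is local and commutes with translations. Therefore
$$P=\psi\ \text{ on }\{3\le t\le7\},\qquad\tilde P={}^aP\ \text{ on }\{t\le7\},\qquad\tilde P=P\ \text{ on }\{t\ge3\}. \tag{5}$$

By Lemma 1, $P^{-1}\psi=\Gamma(W)$ with $W$ compactly supported in $[-L,\infty)\times D$. On the slab $\{3\le t\le7\}$ we have $dW=0$, and hence $W=0$. Put $v=\Gamma(\mathbf 1_{\{t\le5\}}W)$. Then $v$ is supported in $[-L,3]\times D$, and $Pv=\psi$ on $\{t\le7\}$.

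We claim that $Pv=\varphi\cdot\tilde P\cdot{}^av$. On $\{t\le7\}$, (4) and (5) show that the right side is $\varphi\cdot{}^a(Pv)=\varphi\cdot{}^a\psi=\psi$. On $\{t\ge4\}$, both sides equal $P$. This proves the claim, which can be rewritten as
$$\boxed{\ \varphi=P\,[v,a]\,\tilde P^{-1}.\ } \tag{6}$$

*Step 3: normalise.* Since $[u,r]^{-1}=[{}^ru,r^{-1}]$, formula (6) is a product of $2(4n+1)+1=8n+3$ commutators of the form $[\phi_F,\phi_K]$. Here $K$ is $\varepsilon s$ or $\pm\alpha\varepsilon\,s\circ h_j^{-1}$. The Hamiltonian $F$ is given by Lemma 1(a). It is supported in $[-L,10]\times D$, depends smoothly on $H$, and vanishes for $H=0$. Up to time one, the flow of $K$ keeps $[-L,10]\times D$ inside $Q'$.

Fix a cutoff $\zeta$, compactly supported in $V$ and equal to $1$ near $Q'$. Fix $\beta_1,\beta_2\in\mathcal F(V)$ of integral $1$ such that $\zeta,\beta_1,\beta_2$ have disjoint supports, all in the component of $V$ containing $Q'$. Make the replacements
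$$K\ \rightsquigarrow\ \zeta K-\Big(\int\zeta K\Big)\beta_1,\qquad F\ \rightsquigarrow\ F-I(F)\,\beta_2 .$$
They do not change the commutator, and afterwards $\int K=0$ and $I(F)=0$. The functions $\zeta$ and $\beta_1$ do not depend on $\varepsilon$ or $\alpha$. So the new functions $K$ are as small as we wish if first $\varepsilon$ and then $\alpha$ are small. ∎

## 5. Proof of the theorem

**A coloured cover.** Take a locally finite cover of $M$ by relatively compact Darboux charts $U$, each an open subset of $\{s\ge0\}$. We may assume that the charts are coloured with $2n+1$ colours so that charts of the same colour are disjoint. For example, use the open stars of the vertices in the barycentric subdivision of a fine triangulation. Choose compact sets $C_U\subset U$ that cover $M$.

In each chart consider the $2n+1$ families of disjoint cubes
$$\delta\Big(k+\tfrac{i}{2n+1}(1,\dots,1)+\big[\tfrac1{8n},1-\tfrac1{8n}\big]^{2n}\Big),\quad k\in\mathbb Z^{2n},\qquad i=0,\dots,2n .$$
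Their interiors cover $\mathbb R^{2n}$, because each of the $2n$ coordinates of a point rules out at most one $i$. Keep the cubes whose interiors meet $C_U$, and intersect them with $\{s\ge0\}$. For small $\delta=\delta(U)$ the resulting boxes lie in $U$.

We obtain a locally finite family of boxes $B$ whose interiors $B^\circ$, relative to $M$, cover $M$. They have $q=(2n+1)^2$ colours. Boxes of the same colour have disjoint neighbourhoods $V_B\Subset U$.

**Splitting functions.** Join two boxes if their interiors meet. The resulting graph is connected and locally finite. Choose a spanning tree with root $B_0$, and a partition of unity $\chi_B$ subordinate to the $B^\circ$.

For $B\ne B_0$ with parent $B'$, choose $\beta_B\in\mathcal F(B^\circ\cap B'^\circ)$ of integral $1$. Put $\beta_{B_0}=0$. For $f\in\mathcal F(M)$, let $c_B(f)$ be the sum of $\int\chi_{B''}f$ as $B''$ runs over $B$ and all its descendants. Define
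$$\pi_Bf=\chi_Bf-c_B(f)\beta_B+\sum_{B''\text{ child of }B}c_{B''}(f)\beta_{B''}.$$
These linear maps have the following properties.

- $\pi_Bf\in\mathcal F(M)$ is supported in a fixed compact set $C_B\subset B^\circ$.
- On functions supported in a given compact set, only finitely many $\pi_B$ are nonzero, since each box has finitely many ancestors.
- $\sum_B\pi_Bf=f$, and $\int\pi_Bf=0$ for $B\ne B_0$. Consequently $\int\pi_{B_0}f=\int f$.

**Choosing the $g_j$.** Enumerate the boxes and apply Proposition 4 to each pair $B\subset V_B$ in turn, obtaining functions $K_j^B$. For each colour $\mu$ put
$$K_{\mu j}=\sum_{B\text{ of colour }\mu}K_j^B .$$
The summands have disjoint, locally finite, compact supports. So the flow of $K_{\mu j}$ is complete. Let $g_{\mu j}$ be its time-one map.

The set $\mathcal U$ is open and $\int K_j^B=0$. At each stage we can therefore take the $K_j^B$ so small that the time-one maps of the partial sums remain in $\mathcal U$. Then $g_{\mu j}$ is a $C^\infty_{\rm loc}$ limit of elements of $\mathcal U$. If $M$ is compact, the sums are finite and $g_{\mu j}\in\mathcal U$.

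**Factorisation.** Let $\varphi=\Gamma(W)$ be near the identity in $\operatorname{Ham}_c^0(M)$, and let $H$ generate the path $\Gamma(\tau W)$. If $M$ is not closed, then $I(H)=0$ by the definition of the topology. If $M$ is closed, subtract a constant from $H$ to arrange this. In either case $H$ depends smoothly on $\varphi$ and vanishes for $\varphi=\mathrm{id}$.

For $0\le\mu\le q$, let $\psi^\mu_\tau$ be the flow of the sum of the $\pi_BH$ over the boxes of colour at most $\mu$. Thus $\psi^0_1=\mathrm{id}$ and $\psi^q_1=\varphi$. For $B$ of colour $\mu$ put
$$H^B_\tau=(\pi_BH_\tau)\circ\psi^{\mu-1}_\tau .$$
Then $I(H^B)=0$ for every $B$. By (1), the path $(\psi^{\mu-1}_\tau)^{-1}\psi^\mu_\tau$ is generated by the sum of the $H^B$ of colour $\mu$.

Let $\mathcal N$ consist of those $\varphi$ that satisfy two conditions for every box $B$, where $\mu$ is the colour of $B$:

1. $(\psi_\tau^{\mu-1})^{-1}(C_B)\subset B^\circ$ for all $\tau$, so that $H^B$ is supported in $B$.
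2. $H^B$ lies in the open neighbourhood of $0$ provided by Proposition 4.

The identity satisfies these conditions. For $W$ supported in a given compact set, they are automatic for all but finitely many $B$, and are open conditions on $W$ for the rest. So $\mathcal N$ is open.

For $\varphi\in\mathcal N$ put
$$u_{\mu j}(\varphi)=\prod_{B\text{ of colour }\mu}u_j^B(H^B).$$
Only finitely many factors are nontrivial, locally uniformly in smooth families. So $u_{\mu j}$ is a smooth map to $\operatorname{Ham}_c^0(M)$, and $u_{\mu j}(\mathrm{id})=\mathrm{id}$. Since the $V_B$ of one colour are disjoint,
$$\varphi=\prod_{\mu=1}^q(\psi_1^{\mu-1})^{-1}\psi_1^\mu=\prod_{\mu=1}^q\ \prod_{B\text{ of colour }\mu}\phi_{H^B}=\prod_{\mu=1}^q\prod_{j=1}^{8n+3}[u_{\mu j}(\varphi),g_{\mu j}].$$
This is a product of $(2n+1)^2(8n+3)$ commutators of the required form. ∎

**Remark.** The relative statements [E, Corollaries 1.6 and 1.8] follow as well. For an open set $U\Subset M$, run the proof on the components of $U$. Take the $K_j^B$ so small that their sums converge in $C^\infty(M)$ to small functions. Then the $g_{\mu j}$ are close to the identity and lie in the closure of $\operatorname{Ham}_c^0(U)$ in $\operatorname{Ham}_c^0(M)$.
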